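# Polar Hyperplanes and the Codimension of the Andreotti–Mayer Loci

Claude

*Autonomous unpublished manuscript*

## Introduction

This note concerns the principally polarized complex abelian varieties $(X,\Theta)$ of dimension $g$ whose theta divisor has a singular locus of given dimension $k$. In the moduli space $\mathcal A_g$ they define the Andreotti–Mayer locus
$$
N_{g,k}=\overline{\{[(X,\Theta)]\in\mathcal A_g:\ \dim \operatorname{Sing}(\Theta)=k\}} .
$$
Ciliberto and van der Geer [C-G1] showed that for $1\le k\le g-3$ its codimension is at least $k+2$, and at least $k+3$ if moreover $k>g/3$. We give a short proof of both bounds.

The starting point is theirs: by the heat equation, the singular points of $\Theta$ yield quadrics in the conormal space to $N_{g,k}$, and one must show that these quadrics span a large linear system. They do so with Segre's theory of pencils of quadric cones, together with degree estimates that depend on whether the general quadric of the system is singular.

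We replace all of this by one observation. For simple $X$, the polar hyperplanes of a fixed point with respect to these quadrics, unless they all vanish, span a vector space of dimension at least $k+1$. Placing the point in the vertex of one quadric gives the bound $k+2$. If this bound is attained, then modulo their common part the vertices are pairwise disjoint, and three quadrics in a pencil give $3k\le g$.

## 1. Earlier Results

The loci, and the use of the heat equation to find their conormal vectors, go back to Andreotti and Mayer [A-M]. Mumford [M] proved that $N_{g,k}$ has codimension at least $2$ for $k\ge1$. The bound $k+1$ is an unpublished result of Debarre reported in [C-G1].

The proof of the bounds $k+2$ and $k+3$ is sketched in [C-G1]. A detailed version, again based on Segre's theorem, is in [C-G2, §§8, 21]. The bound conjectured in [C-G1] for components with simple generic member is $\binom{k+2}{2}$; the case $k=1$ of the conjecture is treated in [C-G2].

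For $k=g-3$ much more is now known. Using generic vanishing and higher multiplier ideals, Huang and Jiang [H-J] show that $\dim\operatorname{Sing}(\Theta)=g-3$ characterizes hyperelliptic Jacobians; see also Meng and Popa [M-P].

None of these results is used below. Sections 3 and 4 contain known material, which we reprove in the form needed. In particular, we take from [C-G1] the passage to derivatives of the theta function, the use of simplicity through the Gauss map, and the idea of looking at lines in the system of quadrics. The new step is in Section 5.

## 2. The Bounds on the Codimension

The following are Theorems (2.1) and (2.2) of [C-G1].

**(2.1) Theorem.** *If $g\ge4$ and $1\le k\le g-3$, every irreducible component of $N_{g,k}$ has codimension at least $k+2$ in $\mathcal A_g$.*

**(2.2) Theorem.** *If $g\ge5$ and $g/3<k\le g-3$, every irreducible component of $N_{g,k}$ has codimension at least $k+3$ in $\mathcal A_g$.*

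They are proved together in Section 6. The dimension count that allows one to assume $X$ simple leaves out one case of (2.2), in which $k=g-3$ and $X$ contains an elliptic curve. The sketch in [C-G1] does not discuss this case. It follows from [H-J], but we settle it directly in Section 7.

## 3. The Heat Equation and the Conormal Space

Put $V=\mathbf C^g$. For $\tau$ in the Siegel space $\mathbf H_g$, let $X_\tau=V/(\mathbf Z^g+\tau\mathbf Z^g)$, and let $\Theta_\tau$ be the divisor of Riemann's theta function $\theta(\tau,z)$. We write $\partial_i=\partial/\partial z_i$ and identify all tangent spaces of $X_\tau$ with $V$.

Tangent vectors to $\mathbf H_g$ are symmetric matrices $\xi$. Through the pairing $\operatorname{tr}(\xi Q)$, cotangent vectors are symmetric maps $Q:V\to V^\vee$, that is, quadrics. If $\eta$ is $\theta$ or any of its $z$-derivatives, termwise differentiation of the theta series gives the heat equation in the form
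$$
d\eta(\xi,v)=\frac1{4\pi\sqrt{-1}}\sum_{i,j}\xi_{ij}\,\partial_i\partial_j\eta+\sum_i v_i\,\partial_i\eta . \tag{1}
$$

Let $B\subset\mathbf H_g$ be a connected, locally closed complex submanifold with $\dim\operatorname{Sing}(\Theta_\tau)=k\ge1$ for all $\tau\in B$. After shrinking $B$, there is a connected submanifold
$$
S\subset\{(\tau,z)\in B\times V:\ \theta=\partial_1\theta=\dots=\partial_g\theta=0\}
$$
such that $S\to B$ is a surjective submersion with connected $k$-dimensional fibres $S_\tau$. Indeed, partition the analytic set on the right into countably many manifolds, and choose by Sard's theorem a common regular value of their projections to $B$. One of them has a $k$-dimensional fibre over this value, and we take for $S$ a small product neighbourhood in it.

Call a connected open subset $U\subset S_\tau$ a *chart* if $V\to X_\tau$ identifies it with an open subset, in the classical topology, of a smooth irreducible locally closed algebraic subvariety $Z\subset X_\tau$. Since $\dim S_\tau=\dim \operatorname{Sing}(\Theta_\tau)$, every non-empty open subset of $S_\tau$ contains a chart, with $Z$ a component of the smooth locus of $\operatorname{Sing}(\Theta_\tau)_{\rm red}$.

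**(3.1) Lemma.** *There is a $z$-derivative $\eta$ of $\theta$, possibly $\theta$ itself, whose Hessian $Q=(\partial_i\partial_j\eta)$ is not identically zero on $S$ and satisfies at each $(\tau,z)\in S$:*

*i) $\operatorname{tr}(\xi Q)=0$ for all $\xi\in T_\tau B$;*

*ii) $Qv=0$ for all $v\in T_zS_\tau$.*

*Proof.* Since $\theta(\tau,\cdot)\not\equiv0$, some $z$-derivative of $\theta$ is not identically zero on $S$. Take one of least order. That order is at least $2$, so we can write the derivative as $\partial_p\partial_q\eta$, where $\eta$ and all $\partial_i\eta$ vanish on $S$. For i), lift $\xi$ to a tangent vector $(\xi,v)$ of $S$ and apply (1). For ii), differentiate the equations $\partial_i\eta=0$ along $S_\tau$. $\square$

## 4. Simple and Non-Simple Abelian Varieties

Simplicity enters only through the following standard form of the non-degeneracy of the Gauss map.

**(4.1) Lemma.** *Let $Z$ be a smooth locally closed algebraic subvariety of a simple abelian variety $X$. A non-zero linear form $\alpha$ on $T_0X$ vanishes on $T_xZ$ for only finitely many $x\in Z$.*

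*Proof.* These points form an algebraic set. If it is infinite, it contains an irreducible curve, and the invariant $1$-form $\alpha$ pulls back to zero on the smooth projective model $C$ of that curve. The induced homomorphism $\operatorname{Jac}(C)\to X$ is non-zero, hence surjective. So pull-back of $1$-forms from $X$ to $C$ is injective, a contradiction. $\square$

The non-simple abelian varieties are described by linear equations; compare [D, §9] and [B]. For $1\le a\le g/2$ write
$$
\tau=\begin{pmatrix}\tau_1&\tau_2\\ \tau_2^t&\tau_3\end{pmatrix}
$$
with $\tau_1$ of size $a\times a$. For rational $a\times(g-a)$ matrices $R,R'$ put
$$
L_a(R,R')=\{\tau\in\mathbf H_g:\ \tau_2=R+\tau_1R'\}.
$$
We call the $\operatorname{Sp}(2g,\mathbf Z)$-translates of these sets *splitting loci of type $a$*. They are countably many closed submanifolds of $\mathbf H_g$. Their codimension is $a(g-a)$, which equals $g-1$ for $a=1$ and is at least $g$ for $2\le a\le g/2$.

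**(4.2) Lemma.** *i) The subspace $z_1=\dots=z_a=0$ is the tangent space of an abelian subvariety of $X_\tau$ if and only if $\tau$ lies in some $L_a(R,R')$.*

*ii) If $X_\tau$ has an abelian subvariety of dimension or codimension $a$, then $\tau$ lies on a splitting locus of type $a$.*

*Proof.* i) The condition means that the projection of the period lattice to the first $a$ coordinates has rank $2a$. This projection is generated by the columns of $\tau_2$ and by $\mathbf Z^a+\tau_1\mathbf Z^a$, which already has rank $2a$. So the condition is that the columns of $\tau_2$ lie in $\mathbf Q^a+\tau_1\mathbf Q^a$.

ii) By Poincaré reducibility we may suppose that the subvariety has codimension $a$. Its lattice contains a primitive isotropic sublattice of rank $g-a$. Complete a basis $e_{a+1},\dots,e_g$ of the latter to a symplectic basis $e_1,\dots,e_g,f_1,\dots,f_g$ of the period lattice. Then i) applies to the period matrix for this basis. $\square$

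## 5. A Result on Families of Quadrics

**(5.1) Proposition.** *Let $V$ be a complex vector space of dimension $g$ and $U$ a connected complex manifold of dimension $k\ge1$. Let $Q_x:V\to V^\vee$, $x\in U$, be a holomorphic family of non-zero symmetric maps, with linear span $\mathcal Q$. Assume:*

$(*)$ *each non-zero $\alpha\in V^\vee$ lies in $\operatorname{im}Q_x$ for only finitely many $x$.*

*Then $\dim\mathcal Q\ge k+2$. If equality holds and $k\ge2$, then $3k\le g$.*

*Proof.* Dividing $V$ by the common kernel of the $Q_x$ preserves the hypotheses and can only decrease $g$. So assume that this kernel is zero. We make two dimension counts, both using that a holomorphic map with finite fibres cannot lower dimension.

Fix $u\neq0$ in $V$ and put $\mathcal Qu=\{Au:A\in\mathcal Q\}$. The map $x\mapsto[Q_xu]\in\mathbf P(\mathcal Qu)$ is defined on a non-empty open subset of $U$ and has finite fibres by $(*)$. Hence
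$$
\dim\mathcal Qu\ge k+1\qquad\text{for all }u\ne0. \tag{2}
$$

Let $r$ be the maximal rank of the $Q_x$. Over the open set where it is attained, the spaces $\mathbf P(\operatorname{im}Q_x)$ form a bundle whose total space has dimension $k+r-1$. By $(*)$ this maps to $\mathbf P(V^\vee)$ with finite fibres. So $r\le g-k$, that is,
$$
\dim\ker Q_x\ge k\qquad\text{for all }x. \tag{3}
$$

Now take $u\ne0$ in the kernel of some $Q_x$. The surjection $\mathcal Q\to\mathcal Qu$ kills $Q_x$, so (2) gives $\dim\mathcal Q\ge k+2$.

Suppose that $\dim\mathcal Q=k+2$ and $k\ge2$. By (2), the kernel of $\mathcal Q\to\mathcal Qu$ has dimension at most $1$ for every $u\neq0$. In other words,
$$
\ker A\cap\ker A'=0\qquad\text{for linearly independent }A,A'\in\mathcal Q. \tag{4}
$$

Let $D\subset\mathbf P(\mathcal Q)=\mathbf P^{k+1}$ be the algebraic set of quadrics of corank at least $k$. By (3) and $(*)$, the map $x\mapsto[Q_x]$ sends $U$ to $D$ with finite fibres. Thus $D$ contains an irreducible hypersurface. This hypersurface has three distinct collinear points: if its degree is at least $3$, cut it with a general line, and otherwise it contains a line because $k\ge2$.

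Represent the three points by $A_1$, $A_2$ and $A_3=A_1+A_2$, with kernels $K_1,K_2,K_3$. For $u\in K_1$ we have $A_2u=A_3u$, and by symmetry this linear form vanishes on both $K_2$ and $K_3$. By (4) we obtain an injection
$$
A_2:\ K_1\hookrightarrow(K_2\oplus K_3)^\perp\subset V^\vee .
$$
Each $K_i$ has dimension at least $k$, so $k\le g-2k$. $\square$

The count (2) is of the same kind as the one in Hopf's lemma on bilinear maps. The last step is a variant of the orthogonality of the eigenspaces of a symmetric pencil.

**(5.2) Example.** For a hyperelliptic Jacobian of dimension $4$ one has $k=1$, and the $Q_x$ are the cones in the net of quadrics through a twisted cubic [C-G1, (8.1)]. If $[u]$ lies on the cubic, its polar planes form the pencil through the tangent line at $[u]$. The kernel of $\mathcal Q\to\mathcal Qu$ is spanned by the cone with vertex $[u]$. So equality holds in (2) and in the bound $\dim\mathcal Q\ge k+2$.

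## 6. Proof of the Bounds

Let $1\le k\le g-3$, and let $M$ be an irreducible component of $N_{g,k}$ of codimension $c$. On a dense Zariski open subset of $M$ we have $\dim\operatorname{Sing}(\Theta)=k$. Over this subset choose a connected submanifold $B\subset\mathbf H_g$ of codimension $c$. There are two cases.

*i) $B$ is not contained in a splitting locus.* By (4.2) and Baire's theorem, $X_\tau$ is simple for a dense set of $\tau\in B$. Take $S$ and $Q$ as in Section 3. Since $S\to B$ is open, we can find a $\tau$ with $X_\tau$ simple and a chart $U\subset S_\tau$ on which $Q$ is nowhere zero. Write $Q_x=Q(\tau,x)$ for $x\in U$.

By (3.1) ii) and symmetry, every linear form in $\operatorname{im}Q_x$ vanishes on $T_xU$. So (4.1) gives condition $(*)$. By (3.1) i) the $Q_x$ lie in the conormal space of $B$ at $\tau$, which has dimension $c$. Proposition (5.1) now yields $c\ge k+2$. If $3k>g$, then $k\ge2$, and it yields $c\ge k+3$.

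*ii) $B$ is contained in a splitting locus of type $a$.* Then
$$
c\ge a(g-a)\ge g-1\ge k+2 .
$$
This completes the proof of Theorem (2.1). It also proves Theorem (2.2), unless all three inequalities are equalities. In that case $k=g-3$ and $B$ is open in a splitting locus of type $1$, which the next section rules out.

## 7. Abelian Varieties Containing an Elliptic Curve

**(7.1) Lemma.** *Let $g\ge4$. There is no non-empty open subset $B$ of a splitting locus of type $1$ such that $\dim\operatorname{Sing}(\Theta_\tau)=g-3$ for all $\tau\in B$.*

*Proof.* Suppose there is one. We may assume that $B$ is connected and open in some $L_1(R,R')$, and we take $S$ and $Q$ as in Section 3. By (4.2) i), the hyperplane $W=\{z_1=0\}$ defines an abelian subvariety $Y_\tau\subset X_\tau$ of dimension $g-1\ge3$.

If $Y_\tau$ is not simple, then by Poincaré reducibility it has an abelian subvariety of dimension between $2$ and $g-2$. Then $\tau$ lies on a splitting locus of codimension at least $g$. As $B$ has codimension $g-1$, it follows that $Y_\tau$ is simple for a dense set of $\tau\in B$.

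The equations of $L_1(R,R')$ do not involve $\tau_3$. So $T_\tau B$ contains the space $\operatorname{Sym}^2W$ of symmetric matrices with zero first row, and by (3.1) i) the form $Q$ vanishes on $W\times W$. Wherever $Q\ne0$, this forces $\ker Q\subset W$. By (3.1) ii) and continuity, all tangent spaces of the fibres $S_\tau$ lie in $W$. Hence $z_1=h(\tau)$ on $S$, for a holomorphic function $h$ on $B$.

The function $\theta(\tau,\cdot)$ is not identically zero on the hyperplane $z_1=h(\tau)$. Otherwise $\Theta_\tau=Y'+E$, with $Y'$ a translate of $Y_\tau$ and $E$ an effective divisor. Since $\Theta_\tau$ is ample and $Y'$ has trivial normal bundle, $E$ would meet $Y'$. Then $\Theta_\tau$ would be singular in dimension at least $g-2$.

We can therefore repeat the choice made in the proof of (3.1), using only $\partial_2,\dots,\partial_g$. This gives a derivative $\eta$ of $\theta$ such that $\eta,\partial_2\eta,\dots,\partial_g\eta$ vanish on $S$, while $Q'=(\partial_i\partial_j\eta)_{i,j\ge2}$ is not identically zero on $S$. As before, $Q'v=0$ for $v\in T_zS_\tau\subset W$.

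Lift $\xi\in\operatorname{Sym}^2W$ to a tangent vector $(\xi,v)$ of $S$. Then $v_1=dh(\xi)$, and (1) becomes
$$
\operatorname{tr}(\xi Q')=-4\pi\sqrt{-1}\;\partial_1\eta\cdot dh(\xi).
$$
Since $dh$ depends only on $\tau$, the values of $Q'$ on a fibre $S_\tau$ are all multiples of a single matrix.

Choose $\tau$ with $Y_\tau$ simple and a chart $U\subset S_\tau$ on which $Q'$ is nowhere zero. A non-zero row of that matrix is a linear form on $W$ vanishing on $T_xU$ for every $x\in U$. The irreducible variety $Z$ of the chart has dimension $g-3\ge1$, and it lies in a translate of $Y_\tau$ because its open subset $U$ does. This contradicts (4.1) for $Y_\tau$. $\square$

This completes the proof of Theorem (2.2).
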